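# Harmonic morphisms from four-manifolds to surfaces are locally pseudo-holomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a harmonic morphism from a Riemannian 4-manifold to a surface is, near every point, pseudo-holomorphic for an almost Hermitian structure. This contains the main theorem of Makki and Ville, who assume that the critical point is isolated or that the manifold is closed. The proof is local. It factors the Taylor series of the gradient and then applies the maximum principle.

## 1. Introduction

Manifolds and metrics are $C^\infty$. As in [MV], an *almost Hermitian structure* is a continuous field $J$ of orthogonal complex structures. A map $F$ to a locally oriented surface $(N,j)$ is *pseudo-holomorphic* if $dF\circ J=j\circ dF$.

**Theorem.** *Let $F:(M^4,g)\to N^2$ be a harmonic morphism and let $o\in M$. Then $F$ is pseudo-holomorphic for an almost Hermitian structure $J$ defined near $o$. If $o$ is an isolated critical point, $J$ is $C^\infty$.*

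*The same holds for every smooth horizontally weakly conformal map whose Taylor series at $o$ is not constant.*

**Previous results.** For Einstein metrics, Wood [W] constructed an integrable $J$ on the regular set, and Ville [V] extended it across the critical set. For general metrics, the only treatment I know is that of Makki and Ville [MV, Theorem 3]. They state that a continuous $J$ exists if (i) $o$ is an isolated critical point, or (ii) $M$ is compact without boundary. They expect both hypotheses to be unnecessary.

Both cases of [MV] rest on their Main Lemma. Its proof uses the bound $|dF|\ge c\,\mathrm{dist}(\cdot,o)^{k-1}$, where $k$ is the degree of the leading Taylor term $P$ of $F$. This bound holds only if $P$ has no critical point other than $0$. For $F=z^2+w^3$ on $\mathbb C^2$, it fails along $z=0$.

The Main Lemma as stated also fails for this map. It allows the orientation of the coordinates $(z,\bar w)$, in which $P=z^2$ is holomorphic. But the structure of that orientation making $F$ holomorphic takes opposite values on the two punctured axes. The maps $z^2+w^3$ and $z^2+\bar w^3$ require opposite orientations, so a proof must look beyond $P$.

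**What is new.** Hypotheses (i) and (ii) are removed, and one local argument covers all critical points. Harmonicity is needed only to know that $F$ has finite order. The rest is textbook commutative algebra and calculus. The proof dispenses with the following ingredients of [MV]:

- Wood's description of $P$;
- minimal surfaces and the Eells–Salamon twistor correspondence;
- the curvature formula bounding the area of twistor lifts;
- Gromov's compactness theorem and the analysis of bubbles;
- the extension argument of [V].

The argument printed in [MV] for case (i) is shorter than ours, but it applies only under the restriction on $P$ just described.

**Plan.** Section 3 proves the theorem for Taylor series. This gives the theorem itself at once unless the series of $F$ has a multiple factor. Near the zeros of such a factor, $F$ resembles a polynomial in a normal variable $z$, with coefficients depending on a point $y$ of a surface. Its critical values are approximately conformal functions of $y$ and vanish to infinite order at $o$. Section 4 shows that they vanish identically.

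## 2. Null vectors

By Fuglede [F] and Ishihara [I], harmonic morphisms are exactly the harmonic, horizontally weakly conformal maps. Use a holomorphic coordinate on $N$ with $F(o)=0$, and extend $g=\langle\ ,\ \rangle$ complex-bilinearly. Horizontal weak conformality reads
$$\langle\nabla F,\nabla F\rangle=0. \tag{1}$$
A harmonic function vanishing to infinite order at a point vanishes nearby [A], and for constant $F$ any $J$ will do. So we assume only (1) and that $F$ has a leading Taylor term $P\ne0$, of degree $k\ge1$.

Use normal coordinates $x$ at $o$ and put $r=|x|$. Estimates are meant for small $r$, and $L$ is a positive constant that may change from line to line. We write $O(r^\infty)$ for "$O(r^n)$ for every $n$". A function is *flat* if it and all its derivatives are $O(r^\infty)$.

We use the standard spinor description of null vectors (see [BW, Chapter 7] for background). An orthonormal frame identifies complex tangent vectors with elements of $\mathbb C^2\otimes\mathbb C^2$:
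$$X\longmapsto\begin{pmatrix}X_1+iX_2&X_3+iX_4\\-X_3+iX_4&X_1-iX_2\end{pmatrix},\qquad \langle X,X\rangle=\det X .$$
The null vectors are the products $\alpha\otimes\beta$. The totally null planes are the planes $\alpha\otimes\mathbb C^2$ and $\mathbb C^2\otimes\beta$. These are exactly the spaces $T^{0,1}$ of orthogonal complex structures, and $dF$ is complex-linear exactly when $\nabla F\in T^{0,1}$.

Thus at a regular point two structures make $dF$ complex-linear. Each is a smooth function of the line $\mathbb C\nabla F$. We must extend one of them.

We need two consequences of (1). First, $X=\nabla F$ satisfies $XF=0$ and $\nabla_XX=\frac12\nabla\langle X,X\rangle=0$. Hence
$$(\nabla^kF)(X,\dots,X)=X^kF=0. \tag{2}$$

Second, *$P$ does not vanish on the whole null cone*. Otherwise $P=r^{2s}Q$ with $s\ge1$ and $r^2\nmid Q$. The leading term of (1) then gives $4s(k-s)Q^2+r^2\langle\nabla Q,\nabla Q\rangle=0$. This is impossible because $r^2$ is irreducible.

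## 3. The Taylor series

Work in the factorial ring $R=\mathbb C[[x_1,\dots,x_4]]$. Besides basic dimension theory, we use three textbook facts.

* **(A)** A series without constant term lies in every prime ideal containing its partial derivatives [HS, §7.1].
* **(B)** Let $\mathfrak p$ be a prime of height two and $\kappa=\operatorname{Frac}(R/\mathfrak p)$. The common kernel $T_{\mathfrak p}\subset\kappa^4$ of the $df$, $f\in\mathfrak p$, is a plane (the Jacobian criterion, [M, §30]).
* **(C)** A ring between a one-dimensional Noetherian domain and its fraction field has dimension at most one (Krull–Akizuki, [M, §11]).

Factor $F=\prod f_i^{m_i}$ into powers of non-associate irreducibles. Then
$$\nabla F=\Big(\prod_i f_i^{m_i-1}\Big)Y,\qquad Y=\sum_i m_i\Big(\prod_{l\ne i}f_l\Big)\nabla f_i. \tag{3}$$
The entries of $Y$ have no common prime factor. Indeed, by (A) such a factor would be some $f_i$. It would then divide $\nabla f_i$, which has lower order.

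Since $\det Y=0$, unique factorization gives
$$Y=a\otimes b,\qquad a=(a_0,a_1),\quad b=(b_0,b_1),$$
where each pair is coprime. So the minimal primes of the ideals $(a)=(a_0,a_1)$ and $(b)=(b_0,b_1)$, if there are any, have height two.

**Lemma 1.** *If $\mathfrak p$ is a minimal prime of $(a)$, then $T_{\mathfrak p}=\kappa^2\otimes\beta$ for some $\beta$. If $b\not\equiv0 \pmod{\mathfrak p}$, one can take $\beta=b$. The symmetric statement holds for $(b)$.*

*Proof.* Put $\mu=a_0/a_1$, so that $R[\mu]\cong R[t]/(a_1t-a_0)$. The ideal $\mathfrak pR[\mu]$ is a prime of height one. The localization $A$ at this prime has residue field $\kappa(\mu)$, with $\mu$ transcendental over $\kappa$.

Choose a valuation ring of $\operatorname{Frac}R$ dominating $A$. After renumbering $b_0,b_1$, it contains $\nu=b_0/b_1$. Let $(B,\mathfrak q)$ be the localization of $A[\nu]$ at the centre of the valuation. By (A) we have $F\in\mathfrak p$, so by (C) we have $\mathfrak q=\sqrt{FB}$.

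The vector field $V=(\mu,1)\otimes(\nu,1)$ is a multiple of $\nabla F$, so $\nabla_VV=\lambda V$ for some $\lambda\in\operatorname{Frac}R$. In components,
$$V(V_{ij})+\Gamma_{ij}=\lambda V_{ij},\qquad \Gamma_{ij}\in R[\mu,\nu].$$
The entry $V_{11}=1$ gives $\lambda=\Gamma_{11}$. The entries $\mu$ and $\nu$ then give $V\mu,V\nu\in R[\mu,\nu]$. So $V$ is a derivation of $B$, and $VF=0$.

A classical argument (compare [S]) now shows that $V\mathfrak q\subset\mathfrak q$. If $f^n\in FB$, then $V^n(f^n)\in FB$, while $V^n(f^n)\equiv n!\,(Vf)^n \pmod f$.

Consequently $V \bmod\mathfrak q$ is a null vector in $T_{\mathfrak p}\otimes_\kappa B/\mathfrak q$. Its direction is transcendental over $\kappa$, whereas the null directions of a nonzero binary quadratic form are algebraic. So $T_{\mathfrak p}$ is totally null. It is not of the form $\alpha\otimes\kappa^2$, since $\mu\notin\kappa$. Hence it equals $\kappa^2\otimes(\nu,1)$. Finally, $b=b_1(\nu,1)$. ∎

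By Borel's lemma, every series is the Taylor series of a smooth function. We fix such representatives and denote them by the same letters. Identities in $R$ then hold up to flat errors.

**Proposition 2.** *There is a smooth almost Hermitian structure $J_0$ near $o$ for which $\bar\partial F$ is flat. Moreover $|Y|\ge r^L$.*

*Proof.* Suppose $a(o)=b(o)=0$. By Lemma 1, $(a)$ and $(b)$ have no common minimal prime. So no minimal prime of either ideal contains the other ideal. After a generic constant change of basis in each factor $\mathbb C^2$, we therefore have:

- $b_0$ lies in no minimal prime of $(a)$;
- $a_0$ lies in no minimal prime of $(b)$;
- $P\big((0,1)\otimes(0,1)\big)\neq0$.

Let $\mathfrak p$ be a minimal prime of $(a_0,b_0)$. It has height at most two. By (2), $(\nabla^kF)(Y,\dots,Y)=0$, and modulo $\mathfrak p$ the left side is a unit times $(a_1b_1)^k$. Hence $\mathfrak p$ contains $(a)$ or $(b)$, and is minimal over it. This contradicts the choice of bases.

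By symmetry we may assume $a(o)\ne0$. Define $J_0$ by $T^{0,1}=a\otimes\mathbb C^2$. Then $\bar\partial F$ is flat by (3).

It remains to prove $|b|\ge r^L$ when $b(o)=0$. By Lemma 1, the vector fields $a\otimes e$, $e\in\mathbb C^2$, preserve every minimal prime of $(b)$. So they preserve $I=\sqrt{(b)}$, and the constant fields $a(o)\otimes e$ preserve the ideal of leading forms of $I$.

The zero set of that ideal is a cone of dimension $\dim R/I=2$. It is invariant under translation by the plane $a(o)\otimes\mathbb C^2$, so it equals this plane. This plane contains no nonzero real vector. Hence finitely many $\phi_i\in I$ satisfy $\sum|\phi_i|\ge r^L$. A power of each $\phi_i$ lies in $(b)$, and the bound follows. ∎

## 4. Multiple factors

Fix a factor $f=f_i$ of multiplicity $m=m_i\ge2$, and write $F=uf^m+\text{flat}$, where $u=\prod_{l\neq i}f_l^{m_l}$. We construct a surface along which $F$ vanishes to order exactly $m$.

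### The surface

Consider the horn $\Omega=\{|f|<r^s\}$, with $s$ large. By (3) and Proposition 2, $|u|,|df|\ge r^L$ on $\Omega$, with $L$ independent of $s$. In $R$ we have $mu\,\bar\partial f=-f\,\bar\partial u$, so $f$ divides $\bar\partial f$. Thus $\bar\partial f=o(|df|)$ on $\Omega$, and both singular values of $df$ are at least $r^L$ there.

We now correct $f$ by a flat term. The correction is a Tschirnhaus transformation, and its zero set plays the role of Almgren's centre manifold. Put $Z=\nabla\bar f$. Then
$$Z^{m-1}F=vf+\text{flat},\qquad v=m!\,u\,|df|^{2m-2}+O(|f|),$$
with $v$ smooth. So $|v|\ge r^L$ on $\Omega$, and $\tilde f=Z^{m-1}F/v$ differs from $f$ by a flat function on $\Omega$. Set
$$S=\{x\in\Omega:\tilde f(x)=0\}.$$

Each derivative of $\tilde f$ is bounded. The implicit function theorem, on balls of radius $r^L$, therefore gives the following.

- $S$ is a smooth surface, possibly empty, and is closed in a punctured neighbourhood of $o$.
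- Each point of $S$ has Fermi coordinates $(z,y)$ on a ball of radius $r^L$. Here $y\in S$, and $z\in\mathbb C$ is an isometric coordinate on the normal plane, oriented by $d\tilde f$. Each derivative of the chart and of its inverse is bounded by a power of $1/r$.
- For each $n$ there is an $L$ such that
$$|f|\ge r^L\quad\text{wherever}\quad \operatorname{dist}(\cdot,S)\ge r^n. \tag{4}$$

Let $F_{ij}(y)$ be the Taylor coefficient of $z^i\bar z^j$ in $F$. Along $S$ the form $\bar\partial\tilde f$ is flat, so $d\tilde f=\tilde f_z\,dz+\text{flat}$. Since $F=u\tilde f^m+\text{flat}$,
$$|F_{m0}|\ge r^L,\qquad F_{ij}=O(r^\infty)\quad(i+j<m). \tag{5}$$

### A barrier

The polynomial $P$ is holomorphic for $J_0(o)$, so it is a product of complex linear forms. Choose a nonzero complex linear form $\ell$ that does not divide it. On $S$ we have $P=O(r^{k+1})$, and therefore $|\ell|$ is comparable to $r$. We claim that $\psi=\sqrt r-\log|\ell|$ satisfies, on $S$,
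$$\psi=\log(1/r)+O(1),\qquad |d\psi|=O(1/r),\qquad \Delta_S\psi\ge1. \tag{6}$$

Only the last inequality needs proof. With the appropriate orientation, rotation by $\pi/2$ in $TS$ agrees with $J_0$ up to a flat error. So $\Delta_S\psi\,dA=-d(d\psi\circ J_0)|_S$ up to a flat error. Freezing $J_0$ and $g$ at $o$, and replacing $TS$ by a nearest complex line, changes the result by $O(1/r)$. On an affine complex line, $\log|\ell|$ is harmonic and $\Delta\sqrt r\ge\frac14r^{-3/2}$. This proves (6).

### The maximum principle

**Proposition 3.** *Near $o$, all $F_{ij}$ with $i+j<m$ vanish on $S$.*

*Proof.* Define continuous functions on $S$ by
$$\sigma=\max_{i+j<m}|F_{ij}|^{1/(m-i-j)},\qquad U=\max\{\sigma^{m+1},|c_1|,\dots,|c_{m-1}|\},$$
where the $c_l(y)$ are the critical values of the polynomial $\sum_{i\le m}F_{i0}(y)z^i$. They do not depend on the oriented normal frame. By (5), $\sigma=O(r^\infty)$ and $U\le r^{-L}\sigma^m$. Restrict to a small closed ball about $o$, on which $U\le1$. Suppose that $U$ takes nonzero values arbitrarily near $o$.

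**Step 1: choice of points and scales.** For each integer $n\geq1$, the function $\psi+\frac1n\log U$ tends to $-\infty$ at $o$. So it attains its maximum $\Phi_n$ at a point $y_n$. Our assumption gives $\Phi_n\to\infty$, hence $y_n\to o$. Also
$$\Phi_n-\Phi_{n-1}\le\frac{|\log U(y_n)|}{n(n-1)}.$$
Since $\Phi_n$ is unbounded, $U(y_n)\le e^{-\sqrt n}$ for infinitely many $n$. Keep only these $n$.

Let $D\subset S$ be the closed disc of radius $r(y_n)^L/n$ about $y_n$, with $L$ large, and put $\rho=\max_D\sigma>0$. Maximality and (6) give
$$U\le e\,U(y_n)\ \text{ on }D,\qquad\text{and hence}\qquad \rho^{m+1}\le e^{1-\sqrt n}. \tag{7}$$

From now on everything depends on $n$, and we pass to subsequences freely. Call a quantity

- *tame* if it is $O(\rho^{-\varepsilon})$ for every $\varepsilon>0$;
- *negligible* if it is $O(\rho^{\varepsilon})$ for some $\varepsilon>0$;
- *appreciable* if its reciprocal is tame.

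A quantity that is not negligible is appreciable along a subsequence. Write $O^*(t)$ for a tame multiple of $t$, and call a function tame if each of its $C^j$ norms is tame. By (7) and $\rho=O(r^\infty)$, both $n$ and $1/r$ are tame. So $D$ has appreciable radius.

On a ball of radius $\delta\le1$ we have the standard interpolation inequality
$$\|\phi\|_{C^j}\le \mathrm{const}\cdot\delta^{-j}\|\phi\|_{C^0}^{1-j/l}\|\phi\|_{C^l}^{j/l}\qquad(j<l).$$
Taking $l$ large gives the following rule.

> **(I)** If a tame function is $O^*(\rho^t)$ on a ball of appreciable radius, then so is each of its derivatives.

**Step 2: after rescaling, $F$ is almost a polynomial in $z$.** Put
$$G(z,y)=\rho^{-m}F(\rho z,y),\qquad p(z,y)=\sum_{i\le m}\rho^{i-m}F_{i0}(y)z^i,$$
for $y\in D$ and $z$ in any disc of tame radius at least $1$. By (I), the coefficients $\rho^{i+j-m}F_{ij}$ are tame functions. So $G$ and $p$ are tame. The leading coefficient of $p$ is appreciable, so its critical points in $z$ are tame.

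In Fermi coordinates, the normal block of the inverse metric is Euclidean up to $O^*(|z|^2)$. The other blocks differ from their values on $S$ by $O^*(|z|)$. So (1) becomes
$$4\rho^{-2}G_zG_{\bar z}+\langle d_yG,d_yG\rangle_S=O^*(|G_z|+|G_{\bar z}|+\rho). \tag{8}$$
In particular $G_zG_{\bar z}=O^*(\rho^2)$.

Let $Q$ be the Taylor polynomial of $G$ in $z,\bar z$ of degree $m+1$. It differs from $G$ by $O^*(\rho^2)$, so $Q_zQ_{\bar z}=O^*(\rho^2)$. For polynomials of bounded degree, the norm of a product is comparable to the product of the norms. Since $Q_z$ has an appreciable coefficient, $Q_{\bar z}=O^*(\rho^2)$. Therefore, with all derivatives,
$$G_{\bar z}=O^*(\rho^2),\qquad G-p=O^*(\rho). \tag{9}$$
Substituting into (8) gives
$$\langle d_yp,d_yp\rangle_S=O^*(\rho)\qquad\text{wherever }p_z=0. \tag{10}$$

**Step 3: some critical value of $p(\cdot,y_n)$ is appreciable.** In the rescaled coordinates,
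$$\rho Z=\zeta(y)\partial_z+\zeta'(y)\partial_{\bar z}+O^*(\rho).$$
The coefficients are tame, and $\zeta=2\overline{\tilde f_z}+\text{flat}$ is appreciable. Since $Z^{m-1}F=0$ on $S$, (9) shows that the coefficient of $z^{m-1}$ in $p$ is negligible. So the sum of the roots of $p$ is negligible.

Take $y\in D$ with $\sigma(y)=\rho$. By (9), some non-leading coefficient of $p(\cdot,y)$ has modulus $1$. Suppose that all its critical values have modulus less than a negligible $\varepsilon$. Then $\{z:|p(z,y)|\le\varepsilon\}$ is connected, by the Riemann–Hurwitz formula. This set is covered by $m$ discs of negligible radius about the roots, so the roots differ negligibly. Their sum is negligible, so all the roots are negligible. Then so are all the non-leading coefficients, a contradiction.

By (7), $\rho^{-m}U(y_n)$ is therefore appreciable along a subsequence. Since $\rho^{-m}\sigma^{m+1}\le\rho$, there is a critical point $z_0$ with
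$$|p(z_0,y_n)|=\rho^{-m}U(y_n). \tag{11}$$

**Step 4: sums of critical values are almost harmonic.** Let $y\in D$ be at appreciable distance from $\partial D$. A *cluster* at $y$ is a nonempty set $C$ of zeros of $p_z(\cdot,y)$, counted with multiplicity, at appreciable distance from any remaining zeros.

Take any appreciable $\delta\le1$ less than a third of that distance. On the boundary of the $\delta$-neighbourhood of $C$, the function $p_z(\cdot,y)$ is appreciable. By Rouché's theorem, $C$ continues as a cluster inside this contour over a disc of appreciable radius about $y$. On that disc the function
$$c_C=\sum_{z\in C}p(z,\cdot)=\frac1{2\pi i}\oint p\,\frac{p_{zz}}{p_z}\,dz$$
is tame. Differentiating and integrating by parts gives
$$dc_C=\sum_{z\in C}d_yp(z,\cdot). \tag{12}$$

*We claim that $\Delta_Sc_C(y)$ is negligible.* Suppose not. Among all subsequences, points and clusters for which it is appreciable, choose one with the fewest elements.

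By (I), $dc_C$ cannot be negligible throughout a disc of appreciable radius about $y$. Moving $y$ slightly, we may thus assume that both $\Delta_Sc_C(y)$ and $dc_C(y)$ are appreciable. Along a subsequence, each distance between points of $C$ is negligible or appreciable. By minimality $C$ does not split into smaller clusters, so all these distances are negligible. The terms in (12) therefore agree at $y$ up to negligible errors.

Split $d_y=d'+d''$ into types on the Riemann surface $S$. One of $d'c_C(y)$ and $d''c_C(y)$ is appreciable, say the first. Then $d'p$ is appreciable at all points of $C$. After decreasing $\delta$, this remains true over a disc of appreciable radius. Since
$$|\langle d_yp,d_yp\rangle_S|=2|d'p|\,|d''p|,$$
(10) and (12) show that $d''c_C$ is negligible on that disc. By (I), so is $d(d''c_C)$, and hence so is $\Delta_Sc_C$. This contradiction proves the claim.

**Step 5: conclusion.** Along a subsequence, the critical points at negligible distance from $z_0$ form a cluster $C$ at $y_n$. Let $c=c_C/|C|$ be the mean of their critical values. Then $|c|\le\rho^{-m}U$. By (11), $c(y_n)$ is appreciable and equality holds at $y_n$ up to a negligible error.

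The function $\chi=\log|c|+n\psi$ is therefore tame on a disc of appreciable radius about $y_n$. By the choice of $y_n$, it satisfies $\chi\le\chi(y_n)+\varepsilon$ there, with $\varepsilon>0$ negligible. Average its Taylor expansion over the circle of radius $\varepsilon^{1/3}$. This gives
$$\Delta_S\chi(y_n)\le O^*(\varepsilon^{1/3}).$$

On the other hand,
$$\Delta_S\chi=\operatorname{Re}\Big(\frac{\Delta_Sc}{c}-\frac{\langle dc,dc\rangle_S}{c^2}\Big)+n\,\Delta_S\psi .$$
At $y_n$ the first fraction is negligible by Step 4, and the second by (10) and (12). The last term is at least $1$ by (6). This is a contradiction, so $U$ and $\sigma$ vanish near $o$. ∎

## 5. Proof of the theorem

At regular points write $\nabla F=\alpha\otimes\beta$, and let $J$ be the structure with $T^{0,1}=\alpha\otimes\mathbb C^2$. It belongs to the same family as $J_0$ and makes $dF$ complex-linear.

Consider the surface $S$ attached to a factor of multiplicity $m\geq 2$. By Proposition 3, $F$ vanishes to order $m$ along $S$. By (1), its leading normal term $Q$ satisfies $Q_zQ_{\bar z}=0$. Since $F_{m0}\neq0$, we get $Q=F_{m0}z^m$. Hence
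$$dF=mF_{m0}(y)\,z^{m-1}dz+O(r^{-L}|z|^m).$$

In a tube $|z|\le r^n$, with $n$ fixed and large, it follows that $|dF|\ge r^L|z|^{m-1}$. So the critical set in the tube is exactly $S$. The line $\mathbb C\nabla F$ extends continuously across $S$, with value $\mathbb C\nabla z$, and therefore $J$ extends too. Moreover, $\bar\partial F$ is flat and vanishes to order $m-1$ along $S$. Taylor's formula gives $|\bar\partial F|=O(r^\infty)|z|^{m-1}$ in the tube.

Outside these finitely many tubes, (3), (4) and Proposition 2 give $|dF|\ge r^L$. Thus at all regular points near $o$,
$$|\bar\partial F|/|dF|=O(r^\infty).$$
This says that $\nabla F/|\nabla F|$ approaches the plane $a(o)\otimes\mathbb C^2$, so $J\to J_0(o)$ as $r\to0$. Setting $J(o)=J_0(o)$ gives a continuous almost Hermitian structure on a neighbourhood of $o$. The equation $dF\circ J=j\circ dF$ holds at regular points by construction, and trivially at critical points.

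If $o$ is an isolated critical point, the surfaces $S$ avoid a neighbourhood of $o$, so $|dF|\ge r^L$ there. Change the frame so that $a=(1,0)$. The rows $X_0,X_1$ of the matrix $\nabla F$ then satisfy $|X_0|\geq r^L$ and $X_1=\mu X_0$, where $[\alpha]=[1:\mu]$. Since $X_1$ is flat, so is $\mu=X_1\cdot\overline{X_0}/|X_0|^2$. Hence $J$ is $C^\infty$. ∎

## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[BW] P. Baird and J. C. Wood, *Harmonic Morphisms between Riemannian Manifolds*, Oxford University Press, 2003.

[F] B. Fuglede, *Harmonic morphisms between Riemannian manifolds*, Ann. Inst. Fourier 28 (1978), 107–144.

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[I] T. Ishihara, *A mapping of Riemannian manifolds which preserves harmonic functions*, J. Math. Kyoto Univ. 19 (1979), 215–229.

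[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[MV] A. Makki and M. Ville, *On harmonic morphisms from 4-manifolds to Riemann surfaces and local almost Hermitian structures*, arXiv:1307.3903 (2013).

[S] A. Seidenberg, *Differential ideals in rings of finitely generated type*, Amer. J. Math. 89 (1967), 22–42.

[V] M. Ville, *Harmonic morphisms from Einstein 4-manifolds to Riemann surfaces*, Internat. J. Math. 14 (2003), 327–337.

[W] J. C. Wood, *Harmonic morphisms and Hermitian structures on Einstein 4-manifolds*, Internat. J. Math. 3 (1992), 415–439.
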